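# Partial vortex order in the uniaxial phase of the fully frustrated XY model on a honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature limit of the fully frustrated honeycomb XY model with the Berezinskii–Villain interaction is found exactly. Its uniaxial network of zero-energy domain walls has been thought to possess only orientational order. We prove that the walls lie at even distances from one another. Half of the plaquettes therefore carry a periodic vortex pattern, over distances at least exponentially large in $1/T$. The other half are described by free fermions. We obtain the asymptotic free energy, the wall concentration $1/4+1/\pi^2$, and nondecaying limits for the correlations of the chirality and of the doubled phase. We also locate the transition to the striped state that occurs when the walls have a small energy.

## I. INTRODUCTION

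The fully frustrated XY model has the Hamiltonian $\sum_{(jj')}V(\theta_{jj'})$, where $\theta_{jj'}=\varphi_{j'}-\varphi_j-A_{jj'}$ and the $A_{jj'}$ add up to $\pi$ around every plaquette. We consider the honeycomb lattice and the Berezinskii–Villain interaction,
$$e^{-V(\theta)/T}=\sum_h e^{-J(\theta-2\pi h)^2/2T},$$
which describes a superconducting wire network. The vorticities then decouple from the spin waves and form a Coulomb gas,
$$H=2\pi^2J\,(m,\Lambda^{-1}m),\qquad m_\alpha\in\mathbb Z+\tfrac12,\qquad \sum_\alpha m_\alpha=0. \tag{1}$$
Here $-\Lambda$ is the Laplacian of the dual triangular lattice. We use a rhombic torus of $N=L^2$ sites, with $L$ even and fluctuating boundary twists. Where $|m_\alpha|=1/2$, the chirality is $\sigma_\alpha=2m_\alpha$.

The ground states are highly degenerate [2]. They consist of striped vortex patterns separated by arbitrary sequences of parallel zero-energy domain walls. For the cosine interaction, anharmonic spin waves give these walls a very small free energy $f_{\rm DW}$ [3]. This effect is absent in the model (1). Lee and Teitel [4] concluded that there is no order at $T>0$. Granato [5] interpreted simulations of the cosine model in terms of correlation lengths growing as powers of $1/T$.

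The most complete theory is due to Korshunov [1]. Comparing several kinds of wall networks, he argued that the dominant excitations are rhombic clusters of four fractional vortices, with energy $E_R\approx0.2533J$. They produce a *uniaxial network state* with a free energy of order $-Tw$ per site, where
$$w=e^{-E_R/T}.$$
In his description this state resembles a typical ground state. The wall concentration tends to $1/2$, and only the orientation of the walls is ordered. Both $C_{\rm ch}=\langle\sigma_\alpha\sigma_{\alpha'}\rangle$ and $C_2=|\langle e^{2i(\varphi_j-\varphi_{j'})}\rangle|$ decay exponentially in generic directions.

We derive matching upper and lower bounds on the full partition function of (1). They confirm that rhombic defects dominate, but show that these defects produce more order than was expected. In the following statements $L\to\infty$ is taken first, along any convergent subsequence, and $c$ is a positive constant.

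**(A)** With $g=\pi^2J/16$, the free energy per site is
$$F=g-\frac{T}{2\pi}\,e^{-E_R/T}\left[1+O(e^{-c/T})\right]. \tag{2}$$

**(B)** With probability $1-O(e^{-c/T})$, a given disc of radius $e^{c/T}$ contains no defects, and its walls are parallel and an even number of lattice columns apart.

**(C)** As $T\to0$, the Gibbs state converges locally to an equal mixture of twelve states. In each, every second column is frozen in a periodic pattern. The remaining columns have the statistics of a half-filled Fermi sea. The wall concentration tends to $1/4+1/\pi^2$, and the limiting $C_{\rm ch}$ and $C_2$ do not decay.

**(D)** Give the walls an energy $f_{\rm DW}=\kappa Tw$ per unit length, with $\kappa\ge0$ fixed. As $T\to0$, their concentration tends to zero for $\kappa>1/2$ and is at least $1/4-o(1)$ for $\kappa<1/2$.

The mechanism is that a rhombic defect creates or removes walls two columns away from an existing wall. Odd spacings obstruct this process and so cost entropy. We do not prove that the resulting order has infinite range at fixed $T>0$; see Sec. VII.

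Several tools come from earlier work. These are the lozenge representation [6], the description of double walls as fermions [7], and the limit of lozenge tilings in which one lozenge type is rare [8]. Order selected by rare defects is also known for hard squares [9], where the proof uses reflection positivity.

## II. ZERO TEMPERATURE ANALYSIS

### A. Energy and domain walls

From now on $E=H-gN$ and $T=1/\beta$ are measured in units of $\pi^2J/32$, and $Z=\sum_m e^{-\beta E}$. As in Appendix B of Ref. [1], introduce the integers
$$k_\alpha=[(8-\Lambda)m]_\alpha=2m_\alpha+\sum_{|\alpha'-\alpha|=1}m_{\alpha'}. \tag{3}$$
The fractional vortex at $\alpha$ has topological charge $k_\alpha/8$.

Let $M_t$ be the sum of $m$ over an elementary triangle $t$, so that $\sum_tM_t^2=2(m,(9-\Lambda)m)$. The identity $64/\Lambda=(8-\Lambda)^2/\Lambda+7+(9-\Lambda)$ gives
$$E=(k,\Lambda^{-1}k)+7\sum_\alpha\left(m_\alpha^2-\tfrac14\right)+\tfrac12\sum_t\left(M_t^2-\tfrac14\right). \tag{4}$$
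Since $\Lambda\le9$, we have $E\ge\sum_\alpha e_\alpha$, where
$$e_\alpha=\frac{k_\alpha^2}{9}+\sum_{|\alpha'-\alpha|\le1}\left(m_{\alpha'}^2-\tfrac14\right)+\frac16\sum_{t\ni\alpha}\left(M_t^2-\tfrac14\right). \tag{5}$$
A *defect* is a site with $e_\alpha>0$, and hence with $e_\alpha\ge1/9$. The number of defects is denoted by $n$.

Wherever $|m_\alpha|=|M_t|=1/2$, erasing the bonds between equal chiralities leaves a lozenge tiling. A region of one lozenge type is a striped state. The domain walls are the edges between lozenges of different types.

If $z_\alpha$ lozenges meet at $\alpha$, Eq. (3) gives $k_\alpha=\sigma_\alpha(4-z_\alpha)$. There are four cases:

- For $z=4$, there is no wall, or one wall passes straight through.
- For $z=3$, three walls leave at mutual angles of $120^\circ$.
- For $z=5$, three walls leave in a fan with $60^\circ$ spacing, opposite the single obtuse angle.
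- For $z=6$, six walls leave.

Thus walls can neither end nor cross except at defects.

Take one lattice direction to be vertical. Call the two lozenges with vertical sides A and B, and the third one C. The list implies a fact that we use twice: *if no wall leaves a defect towards the left, the lozenge on its left is not C.* Indeed, such a defect has $z=5$, and its obtuse lozenge has a vertical side.

Label sites by the column $x\in\mathbb Z$ and the height $y\in\mathbb Z+x/2$. The ground states with vertical walls are
$$\sigma(x,y)=s_x(-1)^{y-x/2},\qquad s_x=\pm1. \tag{6}$$
Column $x$ carries a wall when $s_{x-1}\ne s_{x+1}$. If all walls lie on even columns, $s_x$ is therefore *constant on the even columns*.

### B. Phase correlations

In a ground state, each honeycomb bond has $\theta=\theta^0\equiv(\pi/4)(m_{\rm left}-m_{\rm right})$. Choose $A=\pi(y-x/2)$ on the horizontal bond between plaquettes $(x,y)$ and $(x,y+1)$, and $A=0$ on the other bonds.

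A honeycomb site $j$ is a triangle with one vertical side. Let $\chi_j$ be the chirality at the upper end of that side if the triangle points left, and at the lower end otherwise. Substitution on the three kinds of bonds shows that
$$\varphi_j={\rm const}-\frac\pi2\sum_{x\text{ left of }j}s_x+\frac\pi8\chi_j\pmod{2\pi}. \tag{7}$$
In $e^{2i\varphi_j}$, each column contributes $-1$ *whatever the value of $s_x$*.

Let two sites be separated by twice a lattice vector, so that these signs cancel for all three wall directions. Their contribution to $C_2$ is $1$ if their values of $\chi$ agree, and $\pm i$ otherwise. Hence, in any ground-state ensemble invariant under translations and under $\sigma\to-\sigma$,
$$C_2(\mathbf r)=\tfrac12\left[1+C_{\rm ch}(\mathbf r)\right] \tag{8}$$
for such separations. Even for completely random walls, $C_2$ tends to $1/2$ in generic directions. This corrects the $T=0$ entry for $C_2$ in Table I of Ref. [1].

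## III. POINT-LIKE DEFECTS

### A. Clusters and their energies

A neutral set of charges $X$ in the plane has Coulomb energy
$$E_X=-\sum_{\alpha<\alpha'}k_\alpha k_{\alpha'}R(\alpha-\alpha'),$$
where $R$ is the two-point resistance of the triangular lattice. We need the values [10]
$$R(1)=\tfrac13,\qquad R(\sqrt3)=\tfrac{2\sqrt3}{\pi}-\tfrac23,\qquad R(2)=\tfrac83-\tfrac{4\sqrt3}{\pi},$$
and the following bound, proved in the Appendix:
$$1.80<\pi\sqrt3\,R(\mathbf r)-\ln|\mathbf r|<1.84. \tag{9}$$

The rhombic defect, or *rhombus*, consists of the four corners of a $2\times2$ block of equal lozenges, with alternating charges $k=\pm1$. Its *axis* is its short diagonal. All walls leaving it are parallel to this axis. Its energy is
$$E_R=3R(2)-R(2\sqrt3)<0.825. \tag{10}$$

We choose large integers $I$ and $D$, then a small $\eta>0$, and put $K=\lfloor e^{\eta\beta}\rfloor$. Constants in $O(\cdot)$ may depend on $I$ and $D$, but not on $T$ or $L$. The notation $o(N)$ refers to $L\to\infty$ at fixed $T$.

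For $r=K^i$, join defects at distance at most $Kr$, and call the connected components *clusters*. A cluster is *loose* if it has at most seven defects and falls apart when the joining distance is reduced to $r$. Let $Q$ be the sum of $e_\alpha$ over all clusters other than rhombi.

For every configuration, some $i\in\{1,\dots,I\}$ gives at most $54Q/I$ loose clusters. To see this, note that a loose cluster is too small to contain two rhombi. It therefore contains a defect whose component at joining distance $K$ is not a rhombus. There are at most $9Q$ such defects. Each lies in a loose cluster for at most six values of $i$, because its component grows every time. We fix such an $i$.

To assign energies to clusters, use
$$(k,\Lambda^{-1}k)\ge2(k,\psi)-(\psi,\Lambda\psi),$$
with $\psi$ a sum of functions with separated supports, one for each cluster. The choice $\psi=k/9$, together with the local terms of (4), assigns at least $\sum_Xe_\alpha$ to $X$.

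Suppose that $X$ is not loose and $\sum_Xe_\alpha<8/9$. By (5), the lozenge tiling is intact at $X$ and $\sum_Xk_\alpha^2\le7$. The cluster lies inside the disc of radius $7r$ about one of its defects, which we call its *core*. Two further choices of $\psi$ are then available.

- If $X$ is charged, take $\psi$ constant on the core and decreasing logarithmically to zero at radius $Kr/3$. Optimizing its amplitude gives an energy of order $\ln K$.
- If $X$ is neutral, take its potential in the plane, cut off smoothly at that radius. This potential is $O(r/|\mathbf r|)$, so the result is $E_X-O(K^{-2})$.

Call such a neutral cluster *light* if $E_X<0.87$. Every cluster that is neither light nor loose is *heavy*, and is assigned at least $\max(0.869,\sum_Xe_\alpha)$.

Since $\sum k^2$ and $\sum k$ have the same parity, a light cluster has $\sum_Xk_\alpha^2\le6$.

### B. Clusters with parallel walls

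*If all walls leaving the core of a light cluster are parallel, the cluster is a rhombus.*

Take these walls to be vertical. The oblique walls then form closed polygons, whose corners are the defects. There are at most six corners, so there is a single parallelogram or L-shaped hexagon. Its leftmost corner shows that the C lozenges lie inside it.

The convex obtuse corners have $z=3$, and all other corners have $z=5$. A notch must have angle $120^\circ$, since a $60^\circ$ notch would be filled by C. The chirality alternates along every side.

For the hexagon, use $1/\Lambda\ge1/3-\Lambda/36$, which gives
$$E_X\ge\frac16\sum_\alpha k_\alpha^2+\frac1{18}\sum_{(\alpha\alpha')}k_\alpha k_{\alpha'},$$
with the last sum over bonds. The ends of a side of unit length have equal charges. At most one other pair of corners is adjacent. Hence $E_X\ge17/18$, and the hexagon is not light.

An $a\times b$ parallelogram is neutral only if one side, say $a$, is even. Its diagonals obey $d_+d_-=(a^4+a^2b^2+b^4)^{1/2}$, and
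$$E_X=2R(a)+(-1)^b\left[2R(b)-R(d_+)-R(d_-)\right].$$
Equation (9) yields
$$\pi\sqrt3\,E_X>3.52+\ln\left[a^2\left(\frac{b^2}{d_+d_-}\right)^{(-1)^b}\right].$$
For odd $b$, the argument of the logarithm is at least $4$. For even $b$ it increases with both sides, and is at least $16/\sqrt{21}$ unless $a=b=2$. Thus $E_X>0.87$ in every case except the rhombus.

### C. Junctions

The other light clusters have walls leaving their cores in at least two of the three lattice directions. We call them *junctions*. A wall that merely passes through the core is counted as leaving it on both sides.

A junction consisting of two adjacent unit charges will be called a *dipole*. Its energy is $1/3$. Every other junction has energy greater than $0.435$. For two charges this follows from the values of $R$ and from (9). Otherwise $E_X\ge4/9$.

There are two kinds of dipole.

- If the charges share a lozenge edge, they have equal $z$. Since $z=3$ sites cannot share an edge, both have $z=5$, and their fans point in opposite directions.
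- If they share a short diagonal, one has $z=3$ and the other $z=5$. Up to symmetry, their walls point at $30^\circ,150^\circ,270^\circ$ and at $30^\circ,90^\circ,150^\circ$.

In both cases exactly two walls leave in each lattice direction. In at least one direction they leave on opposite sides.

For any junction, *the number of walls leaving in each lattice direction is even*. This follows from neutrality, because a defect with odd $k$ emits one wall in each direction, and a defect with even $k$ emits two.

Call a direction *one-sided* if its walls are present and all leave on the same side. Then *a junction has at most two one-sided directions, and two such bundles of walls make an angle of $120^\circ$.*

To prove this, consider consecutive bundles at an angle of $60^\circ$ or $120^\circ$. The lozenges between them have sides parallel to both. If the two neighbors of a bundle belong to the two other directions, the bundle therefore separates different lozenge types and contains an odd number of walls. This is impossible for a one-sided bundle. It excludes three one-sided directions, and also two at $60^\circ$ when the third direction is present.

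There remains the case of just two bundles, at $\pm30^\circ$. The region between them is C. Each bundle is even, so the region outside them is also C. But no wall leaves the leftmost defect towards the left, which contradicts Sec. II A.

## IV. ENTROPY OF THE DOMAIN-WALL NETWORK

A junction can cost less energy than a rhombus. We show that junctions are nevertheless negligible, because most of their positions are fixed by the walls joining them. We *mark* some clusters, specify their positions freely, and reconstruct the remaining junctions from them.

We first cut the torus open. The $O(L)$ objects below that reach the cut are handled by extra marks. These cost a factor $N^{O(L)}=e^{o(N)}$ and are not counted further.

### A. Choice of the marked clusters

For each lattice direction, split the walls at the cores of junctions. Link two junctions if a piece of wall joins them. A connected component, together with the pieces leaving it, is a *strand*. Every junction belongs to two or three strands.

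We place marks as follows.

1. Mark all heavy and loose clusters.
2. In a strand with more than $D$ junctions, mark a maximal set of junctions more than $2D$ links apart. Their $D$-link neighborhoods are disjoint, so at most a fraction $1/D$ is marked.
3. If a shorter strand has a piece ending on a cluster other than a junction, mark one such cluster. It may be a rhombus.

Strands covered by rules 2 and 3 are *anchored*, and the others are *free*. A free strand lies in a strip of width $O(Dr)\ll Kr$. It has two extreme junctions, its ends, at which its direction is one-sided.

Form a graph $\Gamma$ whose vertices are the junctions and whose edges join the ends of each free strand. By Sec. III C, its components are paths and cycles, and successive edges turn by $\pm60^\circ$. A cycle therefore has even length. Its length is at least six, since the directions of two or four such edges lie within a $120^\circ$ sector and cannot close.

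A dipole can lie on a free strand only as an end. Indeed, its walls in the other two directions cut the strip containing the strand. If it sent one wall to each side, the part of the strand on one side would have exactly one outgoing link. This contradicts the even number of walls at every junction. Both walls must therefore go to the same side, and the strand cannot continue beyond the cut.

In particular, every dipole has an anchored strand. A dipole terminating a path of $\Gamma$ has two. We add one more rule.

4. In a component of $\Gamma$ with $b$ junctions other than dipoles, mark every second one of these. This takes $\lfloor b/2\rfloor$ marks on a path and $\lceil b/2\rceil$ on a cycle. Use one mark on a cycle with $b=0$. Also mark every $D$th member of each run of dipoles.

Initially the marked clusters are located. Call a strand *known* if it is anchored or contains a located junction. In each round, locate every junction with two known strands.

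A dipole has an anchored strand, so knowledge of one of its edges in $\Gamma$ passes to the other. Rule 4 therefore makes every strand known within $O(D)$ rounds. All junctions are then located.

The energy suffices to pay $E_R$ for every mark, with a surplus:

- On a path, or a cycle with even $b>0$, use $0.435-E_R/2>0.0225$.
- On a cycle with odd $b$, the number $d$ of dipoles is odd and $b+d\ge6$. The surplus is at least $0.0225b+0.333d-0.4125\ge0.005(b+d)$.
- On a cycle of dipoles only, it is at least $0.333d-0.825\ge0.005d$.
- A heavy cluster has a surplus of at least $0.05\sum_Xe_\alpha$.
- A marked rhombus pays for itself, up to $O(K^{-2})$.

The remaining marks number $O(Q/I+Q/D)$, with an absolute constant. They are absorbed by the surplus when $I$ and $D$ are large.

Call the unmarked rhombi *ordinary*, and all other defects *special*. Let $n_R$, $n_s$ and $M$ be the numbers of ordinary rhombi, special defects and marks. There are at most three marked rhombi per junction, so $\sum_{\rm special}(k_\alpha^2+m_\alpha^2)=O(Q)$. Consequently
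$$E\ge\left[E_R-O(K^{-2})\right]n_R+E_RM+c_1\sum_{\rm special}(k_\alpha^2+m_\alpha^2), \tag{11}$$
where $c_1>0$ does not depend on $\eta$.

### B. Number of networks

For given $M$ and $n_s$, the positions of the special defects can be chosen in at most
$$\binom NM K^{O(n_s)}e^{o(N)} \tag{12}$$
ways. The binomial fixes one site of each marked cluster. The shapes of all clusters cost $K^{O(n_s)}$.

It remains to show that each round also costs only $K^{O(n_s)}$, although there seem to be factorially many ways to pair the strands. As in the counting of plane graphs [11], the reason is that walls do not cross.

A junction located in a given round is connected to previously located clusters by two nonparallel chains, each of $O(D)$ pieces. Replace each chain by a straight lattice segment ending at the center of the junction. The segment stays within $O(Dr)$ of its chain. Its starting point is thus near a located defect, and all starting points together have $K^{O(n_s)}$ possibilities.

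Nonparallel segments can meet only within $O(Dr)$ of a junction or terminal defect of one of their chains. Otherwise the corresponding walls would cross away from any defect. Only $K^{O(1)}$ chains pass near a given point. Hence there are at most $K^{O(1)}n_s$ meeting pairs.

Treat each pair of directions separately, in coordinates where the segments run rightward and upward from their starting points. Process the upward segments from left to right. For each, list by height the unmatched rightward segments that start above it and to its left, breaking ties in a fixed way. Record the rank of its partner in this list.

Every earlier segment in the list meets the upward segment. The sum of all ranks is therefore at most $K^{O(1)}n_s$, and there are $K^{O(n_s)}$ possible sequences of ranks. These determine the pairing and hence the junctions, which proves (12).

Now sum the Boltzmann factor of the last two terms of (11) over the positions and the values $(k_\alpha,m_\alpha)$ of the special defects. Each contributes at most $K^{O(1)}e^{-c_1\beta/4}$. For small $\eta$ this is below $1/(2K)$, even after multiplication by any fixed constant. As $n_s\ge M$, the sum is at most
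$$e^{o(N)}\sum_M\binom NM\left(\frac wK\right)^M\le e^{Nw/K+o(N)}. \tag{13}$$

## V. UNIAXIAL NETWORK STATE

### A. Transfer matrix

It remains to sum over the centers and axes of the ordinary rhombi. Together with the special defects and $O(L)$ boundary chiralities, these determine the configuration. Indeed, Eq. (3) can be solved for $m$ site by site, using $k_\alpha=\sigma_\alpha(4-z_\alpha)$ at the corners of the rhombi.

For each of the three directions, divide the lattice into strips of $K$ columns. Consider a vertical strip, and ignore the short walls that form the sides of ordinary rhombi with other axes.

A *row* of the strip has a state $u\in\{0,\pm1\}^K$. Here $u_x=+1$ denotes an AB wall, $u_x=-1$ a BA wall, and $u_x=0$ no wall. We name A and B so that, read upward, a vertical rhombus makes the replacement
$${\rm AABB}\longrightarrow{\rm BBAA}. \tag{14}$$
We regard this move as occurring at the height of the center of the rhombus. At column $x$ it requires $u_x=1$, $u_{x\pm1}=0$ and $u_{x\pm2}\le0$. It adds $(1,0,-2,0,1)$ to these five entries. Let $\mathcal H$ be the matrix of all such moves inside the strip.

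Let $U(u)=O(K)$ be a function satisfying one of the following conditions:

(i) $(\mathcal H+\mathcal H^{\mathsf T})/2\le U$ as matrices, with $U$ diagonal;

(ii) $U(u)$ is at least the number of moves available from $u$.

Write $\mathcal U$ for the sum of $U$ over all rows, strips and directions. We claim that
$$\sum_m e^{-\beta E-w\,\mathcal U+n/K}\le e^{O(Nw/K)+o(N)}. \tag{15}$$

By (11), an ordinary rhombus has weight at most $w'=w[1+O(1/K)]$. Ordinary rhombi are more than $K^2$ apart, so a strip has at most one move per row. Its transfer matrix is
$$(1+w'\mathcal H)e^{-wU}=1+w(\mathcal H-U)+O(w),$$
where we take $\eta$ small enough that $wK^8\ll1$. This matrix has norm at most $1+O(w)$. In case (i) we use the Euclidean norm, and in case (ii) the largest total weight leaving a state. The $3N/K$ rows together give $e^{O(Nw/K)}$.

A special defect can change $u$ only in its own column, so it inserts a matrix of bounded norm. Equation (13) absorbs these factors.

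Rhombi that straddle a strip boundary are also treated as insertions of bounded norm. They have $O(N/K)$ possible positions and contribute $e^{O(Nw/K)}$. Initial states and leftover columns give $e^{o(N)}$. This proves (15).

### B. Free fermions and the upper bound

Associate with $u$ a word of $K+1$ letters that starts with $a$ and switches between $a$ and $b$ at every wall. A move or its inverse exchanges $aabb$ and $bbaa$.

Let $\nu$ be the number of maximal runs of odd length in this word. Delete one letter from each such run, and then replace $aa$ by $1$ and $bb$ by $0$. The reduced word has length
$$\ell=(K+1-\nu)/2.$$
Reductions of this kind are familiar from models of diffusing dimers [12].

A move only adds or removes blocks of two equal letters. It therefore conserves $\nu$ and exchanges one adjacent $1$ and $0$ in the reduced word. Distinct moves or inverse moves from $u$ give distinct exchanges.

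The matrix with element $1/2$ for each exchange describes free fermions on $\ell$ sites. Its largest eigenvalue is
$$\sum_{1\le j\le\ell/2}\cos\frac{\pi j}{\ell+1}\le\frac{\ell+1}{\pi}.$$
In each particle-number sector, take its positive eigenvector and regard it as a function $\Phi(u)$. The correspondence between moves gives
$$\tfrac12(\mathcal H+\mathcal H^{\mathsf T})\Phi\le\frac{\ell+1}{\pi}\,\Phi$$
entry by entry. By the Perron–Frobenius bound, condition (i) holds with
$$U(0)=0,\qquad U(u)=\frac{K+3-\nu}{2\pi}\quad(u\ne0). \tag{16}$$

The three directions compete for the same area. If a site lies in nonempty rows of two directions, there is a defect within distance $O(K)$, since otherwise two walls would cross.

Let $N_0$ count the sites whose three rows are all empty. Let $N_{\rm odd}$ be the total number of odd runs in nonempty rows. Then
$$2\pi\,\mathcal U\le N-N_0-N_{\rm odd}+O(N/K+K^2n).$$
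The term $n/K$ in (15) absorbs $O(wK^2n)$, and we obtain
$$Z\left\langle e^{w(N_0+N_{\rm odd})/2\pi}\right\rangle\le\exp\left[\frac{Nw}{2\pi}+O(Nw/K)+o(N)\right]. \tag{17}$$

### C. The lower bound

Take any history of a binary word in which, at each integer height, some pairs $10$ become $01$. Replace $1$ by AA and $0$ by BB, and insert a rhombus at each exchange. This gives a lozenge tiling.

By (3), each C lozenge contributes the chirality of its short diagonal to $k$ at its four vertices. The charges of different rhombi therefore add, even when the rhombi touch. Each has zero charge and zero dipole moment, so two rhombi at distance $d$ interact as $O(d^{-4})$.

A piece of such a tiling can be closed into a torus at an energy cost $o(N)$. Closing it produces bounded extra charges along the seam. Changing $O(L)$ values of $m$ by bounded integers makes the seam neutral and keeps the partial sums of its charge bounded. The seam charge is then the divergence of a bounded flow along the seam and has energy $O(L)$. By the Cauchy–Schwarz inequality, its interaction with the bulk is $O(L^{3/2})$.

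We now use the variational inequality $\ln Z\ge S-\beta\langle E\rangle$, where $S$ is the entropy of a trial ensemble.

Take an auxiliary random lozenge tiling with type densities $\rho_C=\rho$ and $\rho_A=\rho_B=(1-\rho)/2$. Its entropy per site is [13]
$$-\frac1\pi\sum_{i=A,B,C}\int_0^{\pi\rho_i}\ln(2\sin t)\,dt=\rho\,[1-\ln(\pi\rho)]+O(\rho^3).$$

The C lozenges in neighboring columns interlace. Give them labels $h$ that increase by $1$ along a column and by $1/2$ between consecutive interlacing lozenges. The labels can be chosen so that $y+h$ is an integer for a lozenge centered at $(x,y)$.

For each C lozenge, place a rhombus at $(2x,y+h)$. Interlacing rhombi are now at least one unit apart in height, so this is an allowed history. The map is injective once the origin of the labels is fixed. By ergodicity, it multiplies large areas by $2(1+\rho)$. It reduces no distance by more than a constant factor.

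To bound the interactions, use the determinantal formula for lozenge correlations [14]. For two C lozenges $x\ge1$ columns apart, it bounds the absolute value of the covariance by
$$\int_{|t|<\pi\rho}\lambda^x\frac{dt}{2\pi}\int_{\pi\rho<|t|<\pi}\lambda^{-x}\frac{dt}{2\pi},\qquad \lambda=\frac{|\sin(t/2)|}{\sin(\pi\rho/2)}.$$
This is $O(\rho^2\ln(1/\rho))$, uniformly in $x$. Within one column, the joint probability is at most $\rho^2$. Since $d^{-4}$ is summable, the mean interaction energy per site is $O(\rho^2\ln(1/\rho))$.

It follows that
$$\frac{\ln Z}{N}\ge\frac{\rho\,[1+\ln(w/\pi\rho)]}{2(1+\rho)}-O\!\left(\beta\rho^2\ln\frac1\rho\right)-o(1).$$
At $\rho=w/\pi$ the right side is $w/2\pi-O(\beta^2w^2)-o(1)$. Together with (17), this proves **(A)**.

### D. Vortex pattern and correlation functions

Jensen's inequality applied to (17), combined with the lower bound, gives
$$\langle N_0+N_{\rm odd}\rangle=O(N/K). \tag{18}$$
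It also gives $e^{\beta\langle E\rangle/2}\le Z(\beta/2)/Z(\beta)$. Hence $\langle n\rangle\le9\langle E\rangle=O(N\sqrt w)$.

Consider a disc of radius $\sqrt K$. The probability of a defect within distance $O(K)$ of it is $O(K^2\sqrt w)$. In the absence of such a defect, all walls in the disc are parallel.

If two of these walls are an odd distance apart, so are two consecutive ones. Unless the disc meets a strip boundary, the row through its center then contains an odd run. A fraction $O(K^{-1/2})$ of the discs meet a boundary, and each odd run accounts for $O(\sqrt K)$ centers. By (18) and translation invariance, the total probability is $O(K^{-1/2})$. This proves **(B)**.

To identify the limit, let $G$ be any function of the wall positions in a fixed number of consecutive columns. Let $\bar G$ be its mean in the doubled word obtained from the half-filled Fermi sea, averaged over the two column parities.

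Add $-\epsilon\sum_x(G_x-\bar G)$ to the fermion matrix of Sec. V B. Its largest eigenvalue is then at most $\ell/\pi+K\gamma$, where $\gamma\ge0$ and $\limsup_{K\to\infty}\gamma=o(\epsilon)$.

This follows from the uniqueness of the Fermi sea. A top eigenvector has a hopping energy within $O(|\epsilon|\ell)$ of the maximum. As $\ell\to\infty$ and $\epsilon\to0$, its translation average therefore has momentum occupation one on $|q|<\pi/2$ and zero elsewhere. Only the Fermi sea has these occupations, so the mean of $G-\bar G$ tends to zero.

Deleting letters from odd runs changes the added term by $O(|\epsilon|(\nu+1))$. For small $\epsilon$, the part proportional to $\nu$ is absorbed by $-\nu/2\pi$ in (16). Thus condition (i) also holds with $U(0)=0$ and
$$U(u)=\frac K{2\pi}+K\gamma+O(1)+\epsilon\sum_x(G_x-\bar G)\qquad(u\ne0).$$
Equation (15), the lower bound and Jensen's inequality now give
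$$-\frac{\epsilon}{N}\Big\langle\sum_{\text{nonempty rows}}\ \sum_x(G_x-\bar G)\Big\rangle\le\gamma+O(1/K).$$
Let $T\to0$, and then let $\epsilon\to0$ from both sides. The mean of $G$ in nonempty rows tends to $\bar G$.

By (18), almost every site lies in a nonempty row of exactly one direction. The three directions are equally likely. Given the wall positions, the four possible chirality patterns are related by $\sigma\to-\sigma$ and by reflection along the axis, so they too are equally likely.

The limit is therefore the equal mixture of the twelve translates and rotations of the state (6) with
$$s_{2i}=1,\qquad s_{2i+1}=2n_i-1,\qquad \langle n_{i_1}\cdots n_{i_p}\rangle=\det\left[\frac{\sin[\pi(i_a-i_b)/2]}{\pi(i_a-i_b)}\right]. \tag{19}$$
Here the indices $i_a$ are distinct and the diagonal entries equal $1/2$.

Column $2i$ carries a wall when $n_{i-1}\ne n_i$. Since $\langle n_0n_1\rangle=1/4-1/\pi^2$, the wall concentration is
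$$\rho_\parallel=\frac14+\frac1{\pi^2}\approx0.351. \tag{20}$$

At large distances in a generic direction, only the frozen columns contribute to $C_{\rm ch}$. After averaging over the twelve states, $C_{\rm ch}$ tends to $1/2$ when the separation is twice a lattice vector, and to $-1/6$ otherwise. These are half the values for the striped state.

Finally, modulo $2\pi$, the difference $\theta-\theta^0$ is the sum of the Gaussian spin waves and the field of the charges $k$. Its mean square is $O(T+\langle E\rangle/N)$ and vanishes as $T\to0$. Equation (8) therefore applies to the limit. It gives $C_2\to3/4$ at large separations that are twice a lattice vector. This completes **(C)**.

## VI. TRANSITION TO THE STRIPED STATE

Multiply the Gibbs weight by $e^{-\kappa wN_{\rm DW}}$, where $N_{\rm DW}$ is the total wall length. The function $p(\kappa)=(Nw)^{-1}\ln Z$ is convex, and $-p'(\kappa)$ is the wall concentration. The striped states give $p\ge0$.

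Every move (14) needs an AB wall. Condition (ii) therefore holds if $U(u)$ is the number of AB walls in the row. In a row with no defect within distance $O(K)$, AB and BA walls alternate. Hence
$$\mathcal U\le\tfrac12N_{\rm DW}+O(N/K+K^2n),$$
and (15) gives
$$p(1/2)=O(1/K). \tag{21}$$

For a lower bound, use the trial histories of Sec. V C in which each pair $10$ is exchanged independently with probability $w$ at every step. This is the exclusion process with parallel update. At half filling, its stationary current is $j=(1-\sqrt{1-w})/2$ [15]. The density of pairs $10$ is thus $j/w=1/4+O(w)$.

Per site of the original lattice, the trial ensemble has:

- entropy $(j/2)[1-\ln w+O(w)]$;
- rhombus density $j/2$;
- wall concentration $1/4+O(w)$.

Two prescribed exchanges occur with probability at most $w^2$, so the interaction energy per site is $O(w^2)$. The variational inequality gives
$$p(\kappa)\ge\tfrac14\left(\tfrac12-\kappa\right)-O(\beta w). \tag{22}$$

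For $\kappa<1/2$, convexity and Eqs. (21) and (22) imply
$$-p'(\kappa)\ge\frac{p(\kappa)-p(1/2)}{1/2-\kappa}\ge\frac14-o(1).$$
For $\kappa>1/2$, convexity and $p\ge0$ give $-p'(\kappa)\le p(1/2)/(\kappa-1/2)\to0$. This proves **(D)**.

At $\kappa=1/2$, the wall energy exactly balances the total rate of moves in a doubled word. The leading transfer matrix is then stochastic, as at the corresponding point of the asymmetric six-vertex model [16].

## VII. CONCLUSION

### A. Phase diagram

The table compares the two descriptions of the uniaxial network state. The last column refers to the limit $T\to0$ taken after $L\to\infty$.

| Property | Ref. [1] | Present result |
|---|---|---|
| Free energy of the network | of order $-Tw$ | $-Tw/2\pi$ |
| Wall concentration | $1/2$ | $1/4+1/\pi^2$ |
| Distances between walls | arbitrary | even |
| Number of states | 3 | 12 |
| $C_{\rm ch}$ at large distance | exponential decay | $1/2$ or $-1/6$ |
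| $C_2$ at large doubled lattice vectors | exponential decay | $3/4$ |
| Boundary with striped order | $\kappa$ of order one | $\kappa=1/2$, with a jump of at least $1/4$ in concentration |

The ground states selected as $T\to0$ are thus not the typical ones. Although the defects become infinitely dilute, they freeze half of the vortex pattern.

### B. Discussion

At fixed small $T$, we have proved vortex order up to distances $e^{c/T}$. For the Berezinskii–Villain interaction, this excludes a range of order that grows only as a power of $1/T$, the behavior proposed for the cosine model in Ref. [5].

We expect the order to have infinite range. The broken symmetries are discrete, and Eq. (16) assigns a positive tension $Tw/2\pi$ to an odd run. Our bounds do not prove this, because their errors, though exponentially small, are proportional to the area. They also say nothing about the transition to the disordered phase. If the expectation is correct, a phase with purely orientational order can occur only at intermediate temperatures, above an additional transition.

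For the cosine interaction, the geometry of the move (14) and the ground-state identity (8) are unchanged. The same partial order is therefore likely, but our energy estimates use Eq. (4) and do not cover that case.

The partial order could be detected by imaging vortices. A domain of the state (19) has Bragg peaks at two of the three stripe wave vectors, each with half the amplitude found in a striped state. A random sequence of walls has no such peaks.

## APPENDIX: BOUND ON THE LATTICE RESISTANCE

Write lattice sites as complex numbers $\xi$, with the nearest neighbors of the origin at the sixth roots of unity $\omega$. The function $R$ is harmonic away from the origin, and
$$\zeta(\xi)=\pi\sqrt3\,R(\xi)-\ln|\xi|$$
is bounded [10]. At distances $1$, $\sqrt3$ and $2$, it equals $1.8138$, $1.8231$ and $1.8172$ to four decimals.

For $|\xi|\ge\sqrt7$, the identity $\prod_\omega(\xi-\omega)=\xi^6-1$ gives
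$$|\Delta\zeta|=\big|\ln|1-\xi^{-6}|\big|\le1.01\,|\xi|^{-6},$$
where $\Delta=-\Lambda$. In the same region,
$$\frac16\sum_\omega|\xi-\omega|^{-2}=\frac{\sum_{j=1}^6|\xi|^{-2j}}{|1-\xi^{-6}|^2}\ge|\xi|^{-2}+|\xi|^{-4}.$$
Hence $\Delta|\xi|^{-2}\ge42|\xi|^{-6}\ge40|\Delta\zeta|$.

The bounded functions $\zeta+|\xi|^{-2}/40$ and $\zeta-|\xi|^{-2}/40$ are therefore subharmonic and superharmonic, respectively. Since the lattice is recurrent, the maximum principle bounds them by their values at distances $\sqrt3$ and $2$. This gives (9).
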